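\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{An exponential bound for crossings in star-simple drawings\\ of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A drawing of a graph is \emph{star-simple} if no two adjacent edges cross. A \emph{lens} is a region bounded by two pieces of edges, and it is \emph{empty} if it contains no vertex. We prove that in a star-simple drawing of $K_n$ with no empty lens, any two edges cross at most $2\cdot 7^{n-4}$ times. The best previous bound, due to Felsner, Hoffmann, Knorr, Kyn\v{c}l, and Parada, was $3(n-4)!$. Together with known constructions, our bound shows that the maximum number of crossings in such a drawing is $2^{\Theta(n)}$. More generally, if adjacent edges may cross up to $t$ times, then the maximum number of crossings between two edges is $2^{\Theta(n)}(t+1)^{\lfloor n/2\rfloor}$.
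\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph, the vertices are distinct points, and each edge is a simple arc that joins its two vertices and passes through no other vertex. Two edges have finitely many common points, each of which is a common endpoint or a proper crossing, and no three edges cross at the same point. A drawing is \emph{star-simple}, or \emph{semisimple}, if no two adjacent edges cross. Independent edges may cross any number of times. Star-simple drawings of complete graphs have been studied in connection with crossing numbers \cite{bfk}, rotation systems \cite{aeppv}, and unavoidable plane subgraphs \cite{wz}. Here we are concerned with how many crossings they can have.

If a subarc of one edge and a subarc of another edge together form a simple closed curve, then each of the two regions bounded by this curve is called a \emph{lens}. A lens is \emph{empty} if there is no vertex in its interior.\footnote{If one of the two edges enters an empty lens, then it cuts off a smaller empty lens. Hence it makes no difference to forbid only those empty lenses that are faces of the arrangement of two edges.} We regard all drawings as lying on the sphere. The variant in the plane, in which an unbounded lens may be empty, is treated in Section~\ref{remarks}.

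By twisting two edges around each other, one creates as many crossings as one likes, at the cost of empty lenses. For general graphs, the number of crossings remains unbounded even when empty lenses are forbidden, because one edge can spiral across another. Complete graphs behave differently. Kyn\v{c}l \cite{kyncl} found two edges that cross $2^{n-4}$ times and form no empty lens on a set of $n$ vertices, and this configuration extends to a star-simple drawing of $K_n$ (see \cite{fhkp}). Felsner, Hoffmann, Knorr, and Parada \cite{fhkp} proved the first finite upper bound for $K_n$. It grows like a factorial, although they suspected that the true maximum is exponential, namely $2^{n-4}+2^{n-6}$. The journal version of their paper, written with Kyn\v{c}l, contains a better construction.

\begin{theorem}[\cite{fhkkp}]\label{old}
In a star-simple drawing of $K_n$ with no empty lens, where $n\geq 4$, any two edges cross at most $3(n-4)!$ times. For even $n$, there is such a drawing in which two edges cross $5^{n/2-2}$ times.
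\end{theorem}

Theorem \ref{old} leaves open whether the maximum is exponential or superexponential in $n$. Our main result settles this question.

\begin{theorem}\label{main}
In a star-simple drawing of $K_n$ with no empty lens, where $n\geq 4$, any two edges cross at most $2\cdot 48^{\lfloor n/2\rfloor-2}\leq 2\cdot 7^{n-4}$ times.
\end{theorem}

\noindent There are fewer than $n^4$ pairs of edges, so together with the constructions above this gives the following.

\begin{corollary}
The maximum number of crossings in a star-simple drawing of $K_n$ with no empty lens is $2^{\Theta(n)}$.
\end{corollary}

As in \cite{fhkp,fhkkp}, we follow the edges that lead from a vertex inside a lens to the endpoints of the two given edges, and we use the tree structure of the regions through which they must pass. The induction in those papers removes one vertex at a time and loses a linear factor at each step. We also lose a linear factor, but each of our steps halves the number of vertices. To achieve this, we find a large grid of quadrilateral faces, and show that its two sides depend on disjoint sets of vertices. Other regular patterns in pairs of curves with many crossings, called folds and spirals, were studied in \cite{pt,ksss}.

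\subsection{Drawings in which adjacent edges may cross}

The same proof applies when adjacent edges are allowed a bounded number of crossings. We are not aware of any earlier finite bound in this setting.

\begin{theorem}\label{upper}
Let $n\geq 4$ and $t\geq 0$. In a drawing of $K_n$ with no empty lens in which any two adjacent edges cross at most $t$ times, any two edges cross at most $n^2(24t+48)^{\lfloor n/2\rfloor}$ times.
\end{theorem}

\noindent For every $n$, the exponent of $t$ is best possible.

\begin{theorem}\label{lower}
Let $n\geq 4$ and $t\geq 2$. There is a drawing of $K_n$ with no empty lens in which any two adjacent edges cross at most $t$ times, and some two edges cross at least $(4t)^{\lfloor n/2\rfloor}/36$ times.
\end{theorem}

\noindent Using Kyn\v{c}l's construction for $t\leq 1$, we conclude that for all $t\geq 0$, the maximum number of crossings between two edges is $2^{\Theta(n)}(t+1)^{\lfloor n/2\rfloor}$, where the implied constants do not depend on $t$.

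\section{A two-curve theorem}

Both upper bounds are consequences of a statement about two curves. By a \emph{curve} we mean a piecewise smooth simple arc on the sphere. Any two of the curves $e,f,\alpha_p,\beta_p$ below are assumed to have finitely many common points, and to cross properly at each common interior point.

\begin{theorem}\label{key}
Let $e$ and $f$ be curves, and let $W$ be a connected set that contains their four endpoints. Let $P$ be a finite set of points outside $e\cup f$, such that every lens formed by $e$ and $f$ contains a point of $P$ or one of the four endpoints. Let $e_0\subset e$ and $f_0\subset f$ be subcurves that avoid $W$. Suppose that every $p\in P$ is joined to $W$ by two curves $\alpha_p$ and $\beta_p$, such that
\begin{enumerate}
\item $\alpha_p$ avoids $e_0$ and $\beta_p$ avoids $f_0$, and
\item $\alpha_p$ and $\beta_p$ have at most $t$ common points other than $p$.
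\end{enumerate}
Then $|e_0\cap f_0|\leq 2(24t+48)^{\lfloor |P|/2\rfloor}$.
\end{theorem}

The proof takes four lemmas. We fix the objects in Theorem \ref{key} for the whole section, and assume that $e_0\cap f_0\neq\emptyset$. A \emph{pair} $(e',f')$ consists of subcurves $e'\subset e_0$ and $f'\subset f_0$ with at least one common point. Its \emph{faces} are the connected components of the complement of $e'\cup f'$. The set $W$ lies in a single face, which we call the \emph{outer face}. The pair \emph{encloses} a point $p\in P$ if $p$ does not lie in the outer face. Shortening $e'$ or $f'$ never causes a new point to be enclosed.

Let $h(k)$ be the maximum of $|e'\cap f'|$ over all pairs that enclose at most $k$ points of $P$. The function $h$ is nondecreasing, and $h(0)\geq 1$.

\begin{lemma}\label{base}
We have $h(1)\leq 2$.
\end{lemma}

\begin{proof}
Let $(e',f')$ enclose at most one point. Inside the outer face, choose a closed disc whose interior contains the endpoints of $e$ and $f$ and all points of $P$ that are not enclosed. Its complement $\Delta$ is an open disc that contains $e'\cup f'$, at most one point of $P$, and none of the four endpoints. Let $e''$ be the component of $e\cap\Delta$ that contains $e'$. It cuts $\Delta$ into two open discs, and one of them, say $H$, contains no point of $P$.

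Suppose that $|e'\cap f'|\geq 3$, and take three points of $f'\cap e''$ that are consecutive along $f'$. The curve $f'$ changes sides at the middle one, so one of the two pieces of $f'$ between these points runs through $H$. Together with a subarc of $e''$, this piece bounds a lens contained in $H$. That lens contains neither a point of $P$ nor an endpoint, a contradiction.
\end{proof}

For the next three lemmas, fix a pair $(e',f')$ that encloses at most $k$ points and has $N\geq 2$ common points. After shortening the two subcurves, we can assume that each begins and ends at a common point. Then $\Gamma=e'\cup f'$ is a connected plane multigraph with $N$ vertices and no loops. Its edges, which we call \emph{arcs}, are the $N-1$ pieces of $e'$ and the $N-1$ pieces of $f'$ between consecutive common points. By Euler's formula, $\Gamma$ has exactly $N$ faces. At each end of $e'$ and of $f'$, the curve $e$ or $f$ continues into a face. We call a short initial piece of such a continuation a \emph{loose end}.

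At each vertex of $\Gamma$, the curves $e$ and $f$ cross properly and form four \emph{corners}. Each of the $4N$ corners lies in one face. It has one side along $e$ and one side along $f$, and each of these two sides is an arc or a loose end. We call a face \emph{good} if
\begin{enumerate}
\item it has exactly four corners and contains no loose end,
\item it is not the outer face, and
\item it contains no point of $\alpha_p\cap\beta_p$ for any enclosed point $p$. In particular, it contains no enclosed point.
\end{enumerate}
All other faces are \emph{bad}, and a corner is good or bad according to its face. A good face is a quadrilateral with two opposite sides on $e'$ and two opposite sides on $f'$.

\begin{lemma}\label{count}
There are at most $4((t+2)k+6)$ bad corners.
\end{lemma}

\begin{proof}
As we walk around a face, any two consecutive corners share an arc or a loose end, and these shared sides lie alternately on $e$ and on $f$. Hence every face has an even number of corners. This number is the length of its boundary, which is at least two, plus the number of loose ends in it. So a face with two corners is a lens, and it must be the outer face or contain an enclosed point. Therefore at most $k+1$ faces have two corners. The average number of corners per face is exactly four, so at most $k+1$ faces have six or more.

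Every other bad face is the outer face, or contains one of the four loose ends, or contains one of the at most $(t+1)k$ points in condition 3. Thus the number $D$ of bad faces satisfies
$$D\leq (k+1)+1+4+(t+1)k=(t+2)k+6.$$
The $N-D$ good faces have four corners each, which leaves exactly $4D$ bad corners.
\end{proof}

We picture each corner $c$ as a lower left corner, whose side along $e$ points to the right and whose side along $f$ points up. If the side of $c$ along $e$ is an arc, follow it to its other end. Let $R(c)$ be the corner at that vertex that lies on the same side of $e$ as $c$, and whose side along $e$ continues in the same direction. Define $U(c)$ in the same way, with the roles of $e$ and $f$ exchanged. Both $R$ and $U$ are injective where they are defined.

If $c$ is the lower left corner of a good face $Q$, then $R(c)$ and $U(c)$ are defined. The side of $R(c)$ along $f$ is the right side of $Q$, and the side of $U(c)$ along $e$ is the top side of $Q$. Moreover,
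\begin{equation}\label{commute}
U(R(c))=R(U(c)),
\end{equation}
since both are the corner vertically opposite to the upper right corner of $Q$.

An \emph{$a\times b$ grid} is an array of good corners $c_{ij}$, where $0\leq i<a$ and $0\leq j<b$, such that $c_{i+1,j}=R(c_{ij})$ and $c_{i,j+1}=U(c_{ij})$ whenever the indices are in range. We write $Q_{ij}$ for the face of $c_{ij}$. These faces are not required to be distinct.

\begin{lemma}\label{grid}
Let $a$ and $b$ be positive integers. If $N>((t+2)k+6)ab$, then there is an $a\times b$ grid.
\end{lemma}

\begin{proof}
Given a corner $c$, examine the corners $U^j(R^i(c))$ for $0\leq i<a$ and $0\leq j<b$, in lexicographic order of $(i,j)$, and stop at the first bad one. Each corner that we examine is defined, because it is $c$ itself or the image of an earlier, good corner under $R$ or $U$. The map $U^j\circ R^i$ is injective, so by Lemma \ref{count} we stop at a given position $(i,j)$ for at most $4((t+2)k+6)$ choices of $c$. There are $ab$ positions and $4N$ choices of $c$. Hence for some $c$, all the corners $c_{ij}=U^j(R^i(c))$ are good.

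By definition, $c_{i,j+1}=U(c_{ij})$ and $c_{i+1,0}=R(c_{i0})$. If $c_{i+1,j}=R(c_{ij})$, then (\ref{commute}) gives
$$c_{i+1,j+1}=U(R(c_{ij}))=R(U(c_{ij}))=R(c_{i,j+1}).$$
By induction on $j$, the corners form a grid.
\end{proof}

In an $a\times b$ grid, the bottom sides of $Q_{00},\ldots,Q_{a-1,0}$ are $a$ consecutive arcs of $e'$. Let $e''$ be their union. Likewise, let $f''\subset f'$ be the union of the left sides of $Q_{00},\ldots,Q_{0,b-1}$. Then
\begin{equation}\label{sides}
|e''\cap f'|=a+1\qquad\text{and}\qquad |e'\cap f''|=b+1.
\end{equation}

\begin{lemma}\label{split}
No point of $P$ is enclosed by both $(e'',f')$ and $(e',f'')$.
\end{lemma}

\begin{proof}
Let $T$ be the graph whose nodes are the faces of $\Gamma$, and in which each arc of $f'$ is an edge joining the faces on its two sides. The complement of $e'$ is connected, so $T$ is connected. It has $N$ nodes and $N-1$ edges, so it is a tree.

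Suppose that $(e',f'')$ encloses $p$. Then so does $(e',f')$. Let $\pi$ be the path in $T$ from the face containing $p$ to the outer face. This path uses an arc of $f''$, since otherwise we could follow it from $p$ to $W$ without meeting $e'\cup f''$. Say that it uses the left side of $Q_{0j}$. A good face has degree two in $T$ and is not an end of $\pi$. Therefore $\pi$ also uses the right side of $Q_{0j}$, which is the left side of $Q_{1j}$. Continuing in this way, we see that every face of the row $Q_{0j},\ldots,Q_{a-1,j}$ is an interior node of $\pi$.

The curve $\alpha_p$ avoids $e'$, so the faces that it visits form a walk in $T$ with the same ends as $\pi$. Each face $Q$ of the row separates these two ends in $T$. So at some time the walk enters $Q$ along one of its two edges and leaves along the other. In other words, $\alpha_p$ has a subarc that runs inside $Q$ between its left and right sides.

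Now suppose that $(e'',f')$ also encloses $p$. By the symmetric argument, there is a column $Q_{i0},\ldots,Q_{i,b-1}$ such that in each of its faces, a subarc of $\beta_p$ runs between the bottom and top sides. In the face $Q_{ij}$, which belongs to both the row and the column, the two subarcs must meet. Thus $Q_{ij}$ contains a point of $\alpha_p\cap\beta_p$, which is impossible because $Q_{ij}$ is good.
\end{proof}

It remains to combine the lemmas and solve a recurrence.

\medskip

\noindent\emph{Proof of Theorem \ref{key}.} We claim that whenever $k=k_1+k_2+1$ with $k_1,k_2\geq 0$,
\begin{equation}\label{rec}
h(k)\leq ((t+2)k+6)\,h(k_1)\,h(k_2).
\end{equation}
Suppose that some pair $(e',f')$ encloses at most $k$ points and has more common points than this. By Lemma \ref{grid}, it has an $a\times b$ grid with $a=h(k_1)$ and $b=h(k_2)$. By (\ref{sides}) and the definition of $h$, the pair $(e'',f')$ encloses at least $k_1+1$ points, and the pair $(e',f'')$ encloses at least $k_2+1$ points. These two sets of points are disjoint by Lemma \ref{split}. Hence $(e',f')$ encloses at least $k+1$ points, and this contradiction proves (\ref{rec}).

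Set $\tau=t+2$. We show by induction on $m\geq 1$ that
\begin{equation}\label{solution}
h(2m-1)\leq\frac{(24\tau)^m}{4\tau(2m+1)}.
\end{equation}
For $m=1$, this is Lemma \ref{base}. For $m\geq 2$, let $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, and apply (\ref{rec}) with $k_1=2m_1-1$ and $k_2=2m_2-1$. We have $\tau(2m-1)+6\leq 2\tau(m+1)$ and $(2m_1+1)(2m_2+1)\geq m(m+2)$. Therefore
$$h(2m-1)\leq 2\tau(m+1)\cdot\frac{(24\tau)^m}{16\tau^2m(m+2)}
=\frac{(24\tau)^m}{4\tau(2m+1)}\cdot\frac{2m^2+3m+1}{2m^2+4m},$$
and the last factor is at most 1. This proves (\ref{solution}). Finally, for $m=\lfloor |P|/2\rfloor+1$ we have $2m-1\geq |P|$, and so
$$|e_0\cap f_0|\leq h(2m-1)\leq 2(24\tau)^{m-1},$$
as required. $\hfill\square$

\section{Proof of Theorems \ref{main} and \ref{upper}}

Consider a drawing of $K_n$ with no empty lens in which adjacent edges cross at most $t$ times. It suffices to bound the number of crossings between two independent edges $e=uv$ and $f=xy$. Let $W$ be the union of the edges $yu$, $ux$, and $xv$. This is a connected set that contains $u,v,x,y$, and each of its three edges is adjacent to both $e$ and $f$. (For $t=0$, this is the known observation that the four endpoints lie in one region of the arrangement of $e$ and $f$ \cite{aeppv,kyncl,fhkp}.) Let $P$ be the set of the other $n-4$ vertices. For $p\in P$, let $\alpha_p$ be the edge $pu$ and let $\beta_p$ be the edge $px$. These two edges are adjacent, so they have at most $t$ common points other than $p$.

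Mark the points at which $e$ crosses an edge of $W$ or an edge $\alpha_p$. All $n-1$ of these edges are adjacent to $e$, so the marks divide the interior of $e$ into at most $(n-1)t+1$ open pieces. In the same way, the crossings of $f$ with the edges of $W$ and the edges $\beta_p$ divide the interior of $f$ into at most $(n-1)t+1$ open pieces. No three edges cross at one point, so every crossing of $e$ and $f$ lies in a piece of $e$ and in a piece of $f$.

Given one piece of each edge, choose subcurves $e_0$ and $f_0$ of these pieces that contain all their common points. The hypotheses of Theorem \ref{key} are satisfied. Summing over all choices of two pieces, we obtain
$$|e\cap f|\leq 2((n-1)t+1)^2(24t+48)^{\lfloor n/2\rfloor-2}.$$
For $t=0$, this is Theorem \ref{main}. Since $2((n-1)t+1)^2\leq n^2(24t+48)^2$, it also implies Theorem \ref{upper}. $\hfill\square$

\section{Drawings with many crossings}

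For simple closed curves $a$ and $b$ on a sphere with finitely many punctures, let $i(a,b)$ be the minimum number of crossings between curves isotopic to $a$ and $b$. Two such curves in general position cross exactly $i(a,b)$ times if they form no lens free of punctures \cite[Proposition 1.7]{fm}. Let $D_c$ denote the Dehn twist about a simple closed curve $c$. It is the identity outside a thin annulus around $c$, and it makes each radial arc of the annulus wind once around. We need the following standard inequality.

\begin{lemma}[{\cite[Proposition 3.4]{fm}}]\label{twist}
For all simple closed curves $a,b,c$ and every integer $s$,
$$\bigl|\,i(D_c^s(a),b)-|s|\,i(a,c)\,i(c,b)\,\bigr|\leq i(a,b).$$
\end{lemma}

\noindent Let $s\geq 1$. Applying Lemma \ref{twist} to the curve $D_c^{-s}(a)$ and the exponent $2s$ gives
$$i(D_c^{s}(a),b)+i(D_c^{-s}(a),b)\geq 2s\,i(a,c)\,i(c,b).$$
Hence for at least one choice of the sign,
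\begin{equation}\label{sign}
i(D_c^{\pm s}(a),b)\geq s\,i(a,c)\,i(c,b).
\end{equation}

\medskip

\noindent\emph{Proof of Theorem \ref{lower}.} Let $r=\lfloor n/2\rfloor$. Place the $n$ vertices on a circle, regard them as punctures, and write $[pq]$ for the straight chord between $p$ and $q$. Outside the circle, draw curves $g_1,\ldots,g_r$ that join $r$ disjoint pairs of vertices, such that any two of them cross exactly once. Let $u,x$ be the ends of $g_1$, and let $v,y$ be the ends of $g_r$.

Let $c_l$ be the boundary of a thin neighborhood of $g_l$, and let $A_l$ be a much thinner annulus around $c_l$. A chord meets $A_l$ in one radial arc for each endpoint that it shares with $g_l$, and nowhere else. Set $s_1=s_r=\lfloor t/2\rfloor$, and $s_l=t$ for $1<l<r$. Let $T_l=D_{c_l}^{\pm s_l}$, supported in $A_l$, with signs to be chosen below. The image under $T_l$ of a radial arc of $A_l$ crosses any other radial arc exactly $s_l$ times.

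We assign a \emph{level} to each vertex. For $1<l<r$, the ends of $g_l$ have level $l$. The vertices $x$ and $y$ have level $r$. The vertices $u$ and $v$ have level 1, and so does the remaining vertex if $n$ is odd. Put
$$\Phi_l=T_{r-1}\circ\cdots\circ T_{l+1}\quad\text{for } 1\leq l\leq r-2,\qquad \Phi_{r-1}=\Phi_r=\mathrm{id}.$$
Draw the edge $e=uv$ as $\Phi_1(T_1([uv]))$, and the edge $f=xy$ as $T_r^{-1}([xy])$. For $1<l<r$, draw the edge between the two vertices of level $l$ as $\Phi_l(g_l)$. Draw every other edge $pq$ as $\Phi_l([pq])$, where $l$ is the smaller of the levels of $p$ and $q$.

Let us check that any two edges at a vertex $q$ cross at most $t$ times. Let $j$ be the level of $q$. If $p$ has level $l<j$, then $[pq]$ is fixed by $T_{l+1},\ldots,T_{j-1}$. So the edge $pq$ equals $\Phi_j(T_j([pq]))$ if $j<r$, and it equals $[pq]$ if $j=r$. We apply $\Phi_j^{-1}$ to all edges at $q$, and distinguish two cases.

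\medskip

\noindent\emph{Case 1.} Suppose that $1<j<r$. The edges to higher levels become chords at $q$, the edges to lower levels become images under $T_j$ of other chords at $q$, and the remaining edge becomes $g_j$. Two curves of the same kind do not cross, and $g_j$ crosses none of the others. Each of the chords has one radial arc in $A_j$, so a curve of the first kind crosses a curve of the second kind $s_j=t$ times.

\medskip

\noindent\emph{Case 2.} Suppose that $j=1$ or $j=r$. All edges at $q$ become chords, except that $e$ becomes $T_1([uv])$ and $f$ becomes $T_r^{-1}([xy])$. The chord $[uv]$ has one radial arc in $A_1$, the chord $[xy]$ has one in $A_r$, and every chord has at most two in $A_j$. So two edges at $q$ cross at most $2s_j\leq t$ times.

\medskip

Next we choose the signs. Let $a_0$ and $c_{r+1}$ be the boundaries of thin neighborhoods of $[uv]$ and $[xy]$, and let $a_l=T_l(a_{l-1})$ for $1\leq l\leq r$. For $1\leq l<r$, the curves $c_l$ and $c_{l+1}$ cross four times and each of their lenses contains a vertex, so $i(c_l,c_{l+1})=4$. The curves $a_0$ and $c_1$ cut off the overlapping sets $\{u,v\}$ and $\{u,x\}$, neither of which contains $y$. Hence they cannot be made disjoint, and $i(a_0,c_1)\geq 2$. Likewise, $i(c_r,c_{r+1})\geq 2$. By (\ref{sign}), we can choose the signs of $T_1,\ldots,T_r$ in turn so that
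$$i(a_l,c_{l+1})\geq s_l\,i(a_{l-1},c_l)\,i(c_l,c_{l+1})\qquad\text{for } 1\leq l\leq r.$$
Since $\lfloor t/2\rfloor\geq t/3$, it follows that
\begin{equation}\label{many}
i(a_{r-1},T_r^{-1}(c_{r+1}))=i(a_r,c_{r+1})\geq 4^rs_1\cdots s_r\geq\frac{(4t)^r}{9}.
\end{equation}

Finally, perturb the drawing into general position and remove its empty lenses as follows. Take an empty lens that is minimal under inclusion. Its own two edges do not enter it, and any piece of another edge inside it runs from one of its sides to the other, since otherwise there would be a smaller empty lens. Push one side across the lens. This is an isotopy that fixes the vertices. It decreases the number of crossings between the two edges, and does not increase it for any other pair. After finitely many steps no empty lens remains, and adjacent edges still cross at most $t$ times.

Suppose that $e$ and $f$ cross $N$ times in the resulting drawing. The boundaries of thin neighborhoods of $e$ and $f$ cross $4N$ times, and they are isotopic to $a_{r-1}$ and $T_r^{-1}(c_{r+1})$. By (\ref{many}), we have $N\geq(4t)^r/36$. $\hfill\square$

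\section{Concluding Remarks}\label{remarks}

For drawings in the plane, one might require only the bounded lenses to be nonempty. The number of crossings in a star-simple drawing of $K_n$ is still at most exponential. Indeed, now every lens contains a vertex or the point $z$ at infinity, which we do not add to $P$. The proof of Lemma \ref{base}, with $z$ in place of the enclosed point, gives $h(0)\leq 2$. In Lemma \ref{count}, we declare the face containing $z$ to be bad. At most $k+2$ faces have two corners, so the constant 6 becomes 8 there and in Lemma \ref{grid}, while Lemma \ref{split} is unchanged. For $t=0$, we obtain $h(k)\leq(2k+8)h(k_1)h(k_2)$ whenever $k=k_1+k_2+1$. If $|k_1-k_2|\leq 1$, then $4(k_1+2)(k_2+2)\geq(k+2)(k+4)$, and induction gives $h(k)\leq 32^{k+1}/(8(k+2))$. Hence any two edges cross at most $2\cdot 32^{n-4}$ times.

We have not determined the base of the exponential. Let $C(n)$ be the maximum number of crossings between two edges in a star-simple drawing of $K_n$ on the sphere with no empty lens. By Theorems \ref{old} and \ref{main}, the upper limit of $C(n)^{1/n}$ lies between $\sqrt5$ and $\sqrt{48}$.

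\begin{problem}
Does $C(n)^{1/n}$ converge, and if so, what is its limit?
\end{problem}

Our upper bound for the edges $uv$ and $xy$ uses only the edges incident to $u$ or $x$.

\begin{problem}
Consider star-simple drawings, with no empty lens, of the $n$-vertex graph that consists of all edges incident to at least one of two given vertices. Can two edges in such a drawing cross more than $C(n)$ times?
\end{problem}

\end{document}
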